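\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts, amsthm, hyperref}
\usepackage[leqno]{amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\def\tr{\mathrm{Tr}}
\def\ad{\mathrm{ad}}
\def\diag{\mathrm{diag}}
\def\ccc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\ud{\mathrm{d}}
\def\pt{\partial}
\def\bpt{\overline{\pt}}
\def\fra{\mathfrak{a}}
\def\frd{\mathfrak{d}}
\def\frg{\mathfrak{g}}
\def\frh{\mathfrak{h}}
\def\frk{\mathfrak{k}}
\def\frn{\mathfrak{n}}
\def\frp{\mathfrak{p}}
\def\frr{\mathfrak{r}}
\def\frs{\mathfrak{s}}
\def\frt{\mathfrak{t}}
\def\frv{\mathfrak{v}}
\def\frz{\mathfrak{z}}
\def\spl{\mathfrak{sl}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}

\title{\textbf{Invariant Solutions to the Strominger System on Complex Lie Groups of Arbitrary Dimension}}
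\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Strominger \cite{Str86} and Hull \cite{Hul86} derived the equations that govern supersymmetric compactifications of the heterotic string with torsion. Smooth solutions were constructed on K\"ahler Calabi-Yau threefolds by Li and Yau \cite{LY05} and on non-K\"ahler ones by Fu and Yau \cite{FuY08}. Most of the explicit solutions known today come from invariant structures on Lie groups.

Let $X$ be a complex $n$-fold with a nowhere vanishing holomorphic $n$-form $\Omega$. The unknowns are a Hermitian form $\omega$ on $X$ and a Hermitian metric on a holomorphic vector bundle, whose Chern curvature is denoted by $F$. With $R$ the curvature of a chosen Hermitian connection on the tangent bundle, the system reads
\begin{gather}
\label{hym}F\wedge\omega^{n-1}=0,\quad F^{2,0}=F^{0,2}=0,\\
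\label{ac}\sqrt{-1}\pt\bpt\omega=\frac{\alpha'}{4}(\tr~R\wedge R-\tr~F\wedge F),\\
\label{cb}\ud(\|\Omega\|_\omega\,\omega^{n-1})=0.
\end{gather}

We take $X$ to be a connected complex Lie group. Left-invariant solutions pass to the quotients $\Gamma\backslash X$, and every compact complex parallelizable manifold is such a quotient \cite{Wan54}. After the work of Biswas and Mukherjee \cite{BM13} and its correction by Andreas and Garcia-Fernandez \cite{AGF14}, Fei and Yau \cite{FY15} computed $R$ along the line of canonical connections $\nabla^t$ of Gauduchon \cite{Gau97}. They studied \emph{flat invariant solutions}, meaning that $\omega$ is left-invariant and $F=0$. They proved that the Killing form gives such a solution on every semisimple group, settled the case $n=3$, and left open the question of which other groups have one. Later work treats other connections, other complex structures and the Anomaly flow, see \cite{OUV17, PPZ17, Puj21, OU23}, but it concerns threefolds. We know of no existence criterion in higher dimension.

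In this paper we give such a criterion. Let $\frg$ be the Lie algebra of $X$, assumed unimodular, and put $\frd=[\frg,\frg]$ and $b(\frg)=\dim\frg/\frd$. We call $\frg$ \emph{admissible} if the composition factors of $\frd$ satisfy a spectral condition (Definition \ref{adm}). For solvable $\frg$ the condition is elementary: there is a Hermitian ellipsoid centered at $0$ that passes through the weights of the common eigenvectors of $\frg$ in $\frd$, and has the remaining weights of $\frd$, counted with multiplicity, strictly inside. Our results are as follows.
\begin{enumerate}
\item Admissibility is necessary for a flat invariant solution. It is sufficient once $b(\frg)$ reaches an explicit integer $\nu(\frg)$ (Theorem \ref{main}). In particular, for \emph{every} unimodular $X$, the product of $X$ with a complex torus of large dimension has a solution if and only if $\frg$ is admissible.
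\item For solvable $\frg$, the ellipsoid condition is necessary and sufficient if $\frd$ is abelian, or if each nonzero weight of $\frd/[\frd,\frd]$ has multiplicity less than $b(\frg)$ (Theorem \ref{solv}). This bound is optimal for each value of $b(\frg)$, even among groups with compact quotients (Theorem \ref{sharp}).
\item If $b(\frg)=0$, a solution exists if and only if $\frg$ is semisimple. The only solutions are then the metrics given by the Killing form and a compact real form (Theorem \ref{perfect}).
\end{enumerate}
We also list the Lie algebras of dimension at most $5$ that have solutions, and obtain compact solvmanifolds with solutions whose groups have arbitrarily large derived length.

One would like admissibility to be sufficient with no further hypothesis, and Theorems \ref{perfect} and \ref{sharp} show that this is false. We do not give a general criterion in the range $0<b(\frg)<\nu(\frg)$. We do prove that no criterion in terms of weights is possible there (Proposition \ref{git}).

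The main idea is that Equation (\ref{ac}) asks for a fixed point of a positive linear operator which itself depends on the metric. If the metric is very large on $\frd$, and the orthogonal complement of $\frd$ is in general position, this dependence becomes a small perturbation. The linear problem is then solved by Perron-Frobenius theory. Result (3) has an analogue for static metrics of the Hermitian curvature flow, due to Lafuente, Pujia and Vezzoni \cite{LPV18}. Their proof rests on the fact that their tensor is a moment map for the change of basis of $\frg$. Our tensor is a different one, and we argue in another way.

Section 2 rewrites the system as a fixed point problem, and Section 3 proves the general criterion. Perfect groups are treated in Section 4, and solvable groups with their quotients in Section 5. Section 6 shows that on solvable groups nothing is gained from the non-flat bundles of \cite{FY15}.

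\section{The Anomaly Cancellation Equation as a Fixed Point Problem}

Let $h$ be a Hermitian metric on $\frg$, with orthonormal basis $e_1,\dots,e_n$ and dual left-invariant holomorphic forms $\theta^1,\dots,\theta^n$. Put $\omega=\sqrt{-1}\sum\theta^i\wedge\bar\theta^i$ and $\Omega=\theta^1\wedge\dots\wedge\theta^n$. Equation (\ref{cb}) holds exactly when $\frg$ is unimodular \cite{AG86}, which we assume throughout. If $\frg$ is abelian, every $h$ is a solution, so we also assume $\frd\neq0$.

We recall the reduction of Equation (\ref{ac}) found in \cite{FY15}. Set
\[\theta=\sum_i\theta^i\otimes\ad(e_i),\qquad \eta=-\sum_i\bar\theta^i\otimes\ad(e_i)^*,\qquad s=\frac{1-t}{2},\]
where $*$ denotes the adjoint for $h$. In the frame $\{e_i\}$ we have $\nabla^t=\ud+s(\theta+\eta)$, see \cite[Section 3]{FY15} and \cite[Lemma 1]{PPZ17}. The Chern connection is $t=1$ and the Strominger-Bismut connection is $t=-1$. Since $\ud\theta=-\theta^2$ and $\ud\eta=-\eta^2$,
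\[R=(s^2-s)(\theta^2+\eta^2)+s^2(\theta\eta+\eta\theta).\]
Moving a $1$-form from one end of a trace of four $1$-forms to the other changes the sign. Hence $\tr~\theta^4$, $\tr~\eta^4$ and $\tr~(\theta^2+\eta^2)(\theta\eta+\eta\theta)$ vanish, while $\tr~(\theta\eta+\eta\theta)^2=-2\tr~\theta^2\eta^2$. Therefore
\[\tr~R\wedge R=2s^2(1-2s)\tr~\theta^2\eta^2=-\frac{t(t-1)^2}{2}\sum_{i,j}\ud\theta^i\wedge\ud\bar\theta^j\cdot\tr(\ad(e_i)\ad(e_j)^*).\]
On the other hand $\sqrt{-1}\pt\bpt\omega=\sum\ud\theta^i\wedge\ud\bar\theta^i$, and $\ud\theta^i(x,y)=-\theta^i([x,y])$. So for $F=0$, Equation (\ref{ac}) is equivalent to
\[h(z,w)=\gamma\,\tr(\ad(z)\ad(w)^*)\quad\textrm{for all }z,w\in\frd,\qquad \gamma=-\frac{t(t-1)^2\alpha'}{8}.\]
This forces $\gamma>0$. Thus $t\neq0,1$, and $\alpha'$ has the sign opposite to that of $t$. \emph{We fix any such $t$ and $\alpha'$.} The trace does not change when $h$ is rescaled, so we may normalize $\gamma=1$. From now on a \emph{solution} on $\frg$ is a Hermitian metric $h$ with
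\begin{equation}\label{eq}
h(z,w)=\sum_ih([e_i,z],[e_i,w])\quad\textrm{for all }z,w\in\frd.
\end{equation}
Equivalently, $|z|$ equals the Hilbert-Schmidt norm $\|\ad(z)\|$ for every $z\in\frd$.

For a complex vector space $V$, let $\cH(V)$ be the real vector space of Hermitian forms on $V$, and let $\cC(V)\subset V\otimes\overline V$ be the real span of the tensors $x\otimes\bar x$. We write $C\geq0$ if $C=\sum x_i\otimes\bar x_i$, and $C>0$ if moreover the $x_i$ span $V$. For a metric $h$ with orthonormal basis $\{e_i\}$, put $h^{-1}=\sum e_i\otimes\bar e_i$. The map $h\mapsto h^{-1}$ is an order reversing diffeomorphism from the metrics onto the tensors $C>0$. A linear map $\pi$ pushes tensors forward. If $\pi$ is onto, then $\pi_*(h^{-1})$ is the inverse of the quotient metric.

Now let $V$ be a finite dimensional $\frg$-module. For $C\in\cC(\frg)$ we define an operator $\Phi_C$ on $\cH(V)$, depending linearly on $C$, by
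\[(\Phi_{x\otimes\bar x}H)(v,w)=H(xv,xw).\]
Its spectral radius is denoted by $r_C(V)$, with $r_C(0)=0$. In this notation Equation (\ref{eq}) says that
\begin{equation}\label{fix}
h|_\frd\textrm{ is a fixed point of }\Phi_{h^{-1}}\textrm{ on }\cH(\frd).
\end{equation}

\section{Flat Invariant Solutions}

We first study the fixed points of $\Phi_C$ for a given $C\geq0$. This operator preserves the cone of positive semidefinite forms. By the Perron-Frobenius theorem for cones \cite[Chapter 1]{BP94}, if $V\neq0$ there is a nonzero form $P\geq0$ with $\Phi_CP=r_C(V)P$.

\begin{lem}\label{radius}
If $C\geq0$ and $W\subset V$ is a submodule, then $r_C(V)=\max\{r_C(W),r_C(V/W)\}$.
\end{lem}
\begin{proof}
The space $\cH(V/W)$ is an invariant subspace of $\cH(V)$ and $\cH(W)$ is a quotient of it, so $r_C(V)$ is at least the maximum. For the other inequality take $P$ as above. Either its restriction to $W$ is nonzero, or it descends to a nonzero form on $V/W$. So $r_C(V)$ is an eigenvalue on $\cH(W)$ or on $\cH(V/W)$.
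\end{proof}

Recall that the \emph{socle} of $V$ is the sum of its irreducible submodules. It meets every nonzero submodule. The next proposition is a form of the decomposition of a completely positive map into recurrent and transient parts, see \cite{EHK78, BN12}. We include a proof of the version that we need.

\begin{prop}\label{pf}
Let $V\neq0$ have socle $S$. Let $C=\sum x_i\otimes\bar x_i$, where the $x_i$ generate the image of $\frg$ in $\mathfrak{gl}(V)$ as a Lie algebra. Then $\Phi_C$ fixes a positive definite form on $V$ if and only if
\begin{equation}\label{spec}
r_C(W)=1\textrm{ for every irreducible submodule }W,\quad\textrm{and}\quad r_C(V/S)<1.
\end{equation}
In that case $\Phi_C$ has spectral radius less than $1$ on $\cK=\{B\in\cH(V):B|_{S\times S}=0\}$.
\end{prop}
\begin{proof}
Write $\Phi=\Phi_C$. If $Q\geq0$ and $\Phi Q\leq Q$, then the null space of $Q$ is preserved by each $x_i$, so it is a submodule. We use this observation three times.

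Suppose that $H>0$ is fixed. On a nonzero submodule $W$, every form lies between $-cH$ and $cH$ for some $c$, and so do all its iterates. Hence $r_C(W)=1$. Assume that $r=r_C(V/S)\geq1$. Then there is a nonzero $P\geq0$ on $V$ which vanishes on $S$ and satisfies $\Phi P=rP$. Let $c>0$ be the largest number with $Q=H-cP\geq0$. As $\Phi Q=H-crP\leq Q$, the null space of $Q$ is a nonzero submodule, and so it meets $S$. This is impossible, because $Q=H$ on $S$.

Conversely, assume (\ref{spec}). Write $S$ as a direct sum of irreducible modules. Each of them carries a nonzero fixed form $\geq0$, which is definite by our observation. Their orthogonal sum is a fixed form $H_S>0$ on $S$. By Lemma \ref{radius}, $r_C(V)=1$.

Choose metrics on $V$ and $V/S$, and let $[v]$ be the class of $v$ in $V/S$. For $B\in\cK$ there is a constant $c$ with $|B(v,v)|\leq c\,|v|\,|[v]|$. Letting $x_I$ run over the products of $k$ of the operators $x_i$, we obtain
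\[|(\Phi^kB)(v,v)|\leq c\Big(\sum_I|x_Iv|^2\Big)^{1/2}\Big(\sum_I|x_I[v]|^2\Big)^{1/2}.\]
The two sums are the values of $\Phi^k$ applied to the chosen metrics. So the spectral radius on $\cK$ is at most $(r_C(V)r_C(V/S))^{1/2}<1$.

Extend $H_S$ to a form $H'\geq0$ on $V$. Since $\Phi H'-H'\in\cK$, the forms $\Phi^kH'$ converge to a fixed form $H\geq0$ which extends $H_S$. Its null space is a submodule that meets $S$ trivially, hence $H>0$.
\end{proof}

We apply this to $V=\frd$. From now on $S$ is the socle of $\frd$, that is, the sum of the minimal ideals of $\frg$ contained in $\frd$.

\begin{dfn}\label{adm}
The Lie algebra $\frg$ is \emph{admissible} if there is a tensor $C>0$ in $\cC(\frg)$ such that $r_C(W)=1$ for every minimal ideal $W\subset\frd$, and $r_C(W)<1$ for every composition factor $W$ of $\frd/S$.
\end{dfn}

Let $\frn$ be the largest nilpotent ideal of $\frg$ and let $\pi:\frg\to\frg/\frn$ be the projection. By Engel's theorem, $\frn$ acts trivially on every composition factor of $\frd$, and hence also on $S$. So the numbers in Definition \ref{adm} depend only on $\pi_*C$ and on irreducible representations of the reductive Lie algebra $\frg/\frn$. We define
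\[\nu(\frg)=\max\big\{\dim\frg/\frn,\ \textrm{the least number of generators of the Lie algebra }\ad(\frg)|_\frd\big\}.\]
Clearly $\nu(\frg)\leq\dim\frg$.

\begin{thm}\label{main}
Let $X$ be a non-abelian unimodular complex Lie group with Lie algebra $\frg$.
\begin{enumerate}
\item If $X$ has a flat invariant solution, then $\frg$ is admissible.
\item If $\frg$ is admissible and $b(\frg)\geq\nu(\frg)$, then $X$ has a flat invariant solution for every $t$ and $\alpha'$ with $t(t-1)^2\alpha'<0$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from (\ref{fix}), Proposition \ref{pf} and Lemma \ref{radius}, with $C=h^{-1}$.

For part (2), let $C$ be as in Definition \ref{adm} and put $b=b(\frg)$. Consider three conditions on $(x_1,\dots,x_b)\in\frg^b$:
\begin{itemize}
\item the $x_i$ form a basis modulo $\frd$;
\item the $\pi(x_i)$ span $\frg/\frn$;
\item the $\ad(x_i)|_\frd$ generate $\ad(\frg)|_\frd$.
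\end{itemize}
Each condition defines a Zariski open set, which is nonempty because $b\geq\nu(\frg)$. Choose a point in the intersection and let $U$ be the span of the $x_i$. Then $\frg=U\oplus\frd$, and there is a linear map $\sigma:\frg/\frn\to U$ with $\pi\sigma=\mathrm{id}$.

Let $C_0$ be the sum of $\sigma_*\pi_*C$ and a positive definite tensor on $U\cap\frn$. Then $C_0$ is positive definite on $U$ and $\pi_*C_0=\pi_*C$. Any basis of $U$ generates $\ad(\frg)|_\frd$. So by Lemma \ref{radius} and Proposition \ref{pf}, the operator $\Phi_{C_0}$ fixes a metric $H_0$ on $\frd$, and $1-\Phi_{C_0}$ is invertible on $\cK$.

It remains to account for the contribution of $\frd$ itself to $h^{-1}$. For $G\in\cC(\frd)$, put
\[C(G)=(C_0-\sigma_*\pi_*G)+G.\]
Since $\pi_*C(G)=\pi_*C_0$, the action of $\Phi_{C(G)}$ on $\cH(S)$ does not depend on $G$. It follows that $\Phi_{C(G)}H_0-H_0\in\cK$. For $G$ near $0$ we may therefore define
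\[H(G)=H_0+\big((1-\Phi_{C(G)})|_\cK\big)^{-1}(\Phi_{C(G)}H_0-H_0).\]
This form is fixed by $\Phi_{C(G)}$. It depends smoothly on $G$ and $H(0)=H_0$, so it is positive definite for $G$ near $0$. By the implicit function theorem at $(G,\epsilon)=(0,0)$, the equation
\[G=\epsilon\,H(G)^{-1}\]
has a solution $G$ for every small $\epsilon>0$, and $G\to0$ as $\epsilon\to0$. For small $\epsilon$, the tensor $C_0-\sigma_*\pi_*G$ is positive definite on $U$, and $G$ is positive definite on $\frd$. Let $h$ be the orthogonal sum of their inverses. Then $h^{-1}=C(G)$ and $h|_\frd=\epsilon^{-1}H(G)$, which gives (\ref{fix}).
\end{proof}

Replacing $\frg$ by $\frg\oplus\ccc^k$ raises $b$ by $k$. It changes neither $\nu$ nor admissibility. Writing $T^k$ for a compact complex torus of dimension $k$, we get a criterion with no hypothesis on $X$ beyond our standing ones.

\begin{cor}\label{stable}
The following are equivalent:
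\begin{enumerate}
\item $\frg$ is admissible;
\item $X\times T^k$ has a flat invariant solution for some $k\geq0$;
\item $X\times T^k$ has a flat invariant solution for every $k\geq\max\{0,\nu(\frg)-b(\frg)\}$.
\end{enumerate}
\end{cor}

\begin{rmk}
These solutions are in general not product metrics, since a product solution would restrict to a solution on $X$. We will see that $X$ may have none.
\end{rmk}

\section{Perfect Groups}

We turn to the opposite extreme $b(\frg)=0$, where $\frg=\frd$. Let $\frs$ be a complex semisimple Lie algebra. For a compact real form $\frk\subset\frs$, let $z\mapsto z^\dagger$ be the antilinear map which is $-1$ on $\frk$. The \emph{canonical metric} of $\frk$ is $\kappa(z,w^\dagger)$, where $\kappa$ is the Killing form. It satisfies $\ad(z)^*=\ad(z^\dagger)$, so it solves (\ref{eq}). This is the solution of Fei and Yau.

Our first lemma bounds the Hilbert-Schmidt norm for an arbitrary metric from below. The minimization in its proof is the one behind Mostow's decomposition theorem \cite{Mos55}.

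\begin{lem}\label{mostow}
Let $\rho:\frs\to\mathfrak{gl}(V)$ be a representation and $H$ any metric on $V$. There is a compact real form of $\frs$ such that
\[\|\rho(z)\|_H^2\geq\tr(\rho(z)\rho(z^\dagger))\quad\textrm{for all }z\in\frs.\]
\end{lem}
\begin{proof}
Start from any compact real form $\frk$ and a $\frk$-invariant metric $H_0$ on $V$. Adjoints are taken for $H_0$, so that $\rho(z)^*=\rho(z^\dagger)$. Write $H=H_0(A\,\cdot,\cdot)$. The connected subgroup of $SL(V)$ with Lie algebra $\rho(\frs)$ is closed, and the function $g\mapsto\tr\big((\log g^*Ag)^2\big)$ is proper on it. Let $g_0$ be a minimum point. Replacing $H$ by $H(g_0\,\cdot,g_0\,\cdot)$ changes $\|\rho(\cdot)\|_H$ only by an inner automorphism of $\frs$, which permutes the compact real forms. We may therefore assume that $g_0=1$.

Put $L=\log A$. For $p\in\sqrt{-1}\frk$, the derivative of our function at $1$ in the direction $\rho(p)$ is $4\tr(L\rho(p))$, so this trace vanishes. Let $Z=\rho(z)$, and use an $H_0$-orthonormal basis in which $L=\diag(l_i)$. Then
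\[\|Z\|_H^2=\sum_{i,j}|Z_{ij}|^2e^{l_i-l_j}\geq\sum_{i,j}|Z_{ij}|^2(1+l_i-l_j)=\tr(ZZ^*)+\tr(L[Z,Z^*]).\]
The last term is $0$, because $[z,z^\dagger]\in\sqrt{-1}\frk$.
\end{proof}

\begin{lem}\label{casimir}
Let $W$ be an irreducible $\frs$-module and let $B$ be the trace form of the representation $\frs\oplus W$. Then the Casimir operator of $B$ acts on $W$ by a scalar $c<1$.
\end{lem}
\begin{proof}
We may assume that the highest weight $\lambda$ is nonzero. Let $(\cdot,\cdot)$ be the form dual to $B$ on a Cartan subalgebra. Let $\Delta$ be the set of positive roots $\beta$ with $\lambda(\beta^\vee)>0$, and put $\ell=|\Delta|\geq1$. Then
\[c=(\lambda,\lambda)+\sum_{\alpha\in\Delta}(\lambda,\alpha).\]
The module $W$ has the distinct weights $\lambda$ and $\lambda-\beta$, $\beta\in\Delta$, and the module $\frs$ has the weights $\pm\beta$. So for $y$ in the real span of the coroots,
\[B(y,y)\geq\lambda(y)^2+\sum_{\beta\in\Delta}\big((\lambda(y)-\beta(y))^2+2\beta(y)^2\big)\geq\Big(1+\frac{2\ell}{3}\Big)\lambda(y)^2.\]
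Hence $(\lambda,\lambda)\leq3/(2\ell+3)$.

Next fix $\alpha\in\Delta$, and consider the integers $k=\lambda(\alpha^\vee)\geq1$ and $n_\beta=\beta(\alpha^\vee)$. The spectrum of $\alpha^\vee$ on $\frs\oplus W$ is symmetric about $0$, so $\frac12B(\alpha^\vee,\alpha^\vee)$ is the sum of the squares of the positive eigenvalues. The same weights as before give
\[\frac12B(\alpha^\vee,\alpha^\vee)\geq k^2+\sum_{\beta\in\Delta}\big(\max\{k-n_\beta,0\}^2+n_\beta^2\big).\]
Each summand is at least $\max\{k-n_\beta,0\}+|n_\beta|\geq k$, and the one with $\beta=\alpha$ is at least $4$. The right side is thus at least $k^2+4+(\ell-1)k\geq(\ell+3)k$. It follows that $(\lambda,\alpha)=2k/B(\alpha^\vee,\alpha^\vee)\leq1/(\ell+3)$, and
\[c\leq\frac{3}{2\ell+3}+\frac{\ell}{\ell+3}<1.\qedhere\]
\end{proof}

\begin{thm}\label{perfect}
Suppose that $\frg=[\frg,\frg]$. Then $\frg$ has a solution if and only if it is semisimple. In that case the solutions are exactly the canonical metrics, so they form a single orbit of the group of inner automorphisms.
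\end{thm}
\begin{proof}
Let $h$ be a solution, $\frr$ the radical, $\frs=\frg/\frr$, and $\bar h$ the quotient metric on $\frs$. Since $\frr\subset[\frg,\frg]$, the radical acts trivially on every irreducible $\frg$-module \cite[Chapter I, \S5.3]{Bou89}.

If $\frr\neq0$, let $W\subset\frr$ be a minimal ideal of $\frg$ and put $V=\frs\oplus W$. If $\frr=0$, put $W=V=\frg$. In both cases $W$ and $V$ are $\frs$-modules. Denote the representation on $V$ by $\rho$ and its trace form by $B$. We give $V$ the metric made from $\bar h$ and $h|_W$.

Let $x\in\frg$ have class $z\in\frs$. When $\frr\neq0$, the operator $\ad(x)$ is block triangular for the flag $W\subset\frr\subset\frg$, and two of its diagonal blocks make up $\rho(z)$. So in both cases (\ref{eq}) gives $|x|^2=\|\ad(x)\|^2\geq\|\rho(z)\|^2$. By Lemma \ref{mostow} there is a compact real form $\frk\subset\frs$ with
\[\bar h\geq q,\quad\textrm{where }q(z,w)=B(z,w^\dagger).\]
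Hence $q^{-1}-\bar h^{-1}=\sum y_j\otimes\bar y_j$ for some $y_j\in\frs$.

For $P\in\cH(W)$, let $\tau(P)$ be the trace of $P$ with respect to a $\frk$-invariant metric on $W$. The Casimir operator of $B$ acts on $W$ by a scalar $c$. Using a $q$-orthonormal basis in $\sqrt{-1}\frk$, whose elements act by self-adjoint operators, we see that $\tau(\Phi_{q^{-1}}P)=c\,\tau(P)$. By (\ref{fix}), the form $P=h|_W$ is fixed by $\Phi_{\bar h^{-1}}$. Therefore
\begin{equation}\label{gap}
(c-1)\,\tau(P)=\sum_j\tau(\Phi_{y_j\otimes\bar y_j}P)\geq0.
\end{equation}
If $\frr\neq0$, this contradicts Lemma \ref{casimir}. So $\frr=0$, $B=\kappa$ and $c=1$. Now (\ref{gap}) forces $\ad(y_j)=0$ for all $j$, which means that $h=q$. Finally, any two compact real forms are conjugate by an inner automorphism.
\end{proof}

\begin{rmk}
Uniqueness on semisimple groups is stated in \cite[Section 3]{FY15}. The argument there shows that $h$ is proportional to $\tr(\ad(z)\ad(w)^*)$, but the adjoint in this expression depends on $h$. Moreover automorphisms carry solutions to solutions, so uniqueness can only hold modulo them. Theorem \ref{perfect} supplies the missing step.
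\end{rmk}

\begin{rmk}
Let $\frg=\spl_2\ccc\ltimes\mathrm{Sym}^p\ccc^2$ with $p\geq3$, so that $S=\mathrm{Sym}^p\ccc^2$. If $\pi_*C$ is the inverse of a multiple of a canonical metric, then $r_C$ of an irreducible module is its Casimir eigenvalue. After scaling, $r_C(S)=1$ and $r_C(\frd/S)=8/(p(p+2))<1$. So $\frg$ is admissible, and $\nu(\frg)=3$. Thus $\frg$ has no solution, while $\frg\oplus\ccc^3$ has one.
\end{rmk}

\section{Solvable Groups and Their Quotients}

Let $\frg$ be solvable. By Lie's theorem, the composition factors of $\frd$ are one-dimensional. They are given by \emph{weights} $\lambda\in(\frg/\frd)^*$, and $S$ is spanned by the common eigenvectors of $\frg$ in $\frd$. For $C=\sum e_i\otimes\bar e_i$, the factor of weight $\lambda$ has $r_C=\sum|\lambda(e_i)|^2$. So admissibility takes the following form.
\begin{itemize}
\item[(E)] There is a Hermitian metric on $(\frg/\frd)^*$ in which the weights of $S$ have length $1$ and the weights of $\frd/S$ have length less than $1$.
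\end{itemize}
This is a finite set of linear equations and inequalities for a positive definite matrix. Let $m(\frg)$ be the largest multiplicity of a nonzero weight of $\frd/[\frd,\frd]$, or $0$ if there is no such weight.

\begin{lem}\label{gen}
If $m(\frg)<b(\frg)$, then $\frg$ is generated by $b(\frg)$ elements.
\end{lem}
\begin{proof}
Put $b=b(\frg)$. Since $\frd$ is nilpotent, a subalgebra that maps onto $\frg/[\frd,\frd]$ contains $\frd$, and so equals $\frg$. We may therefore assume that $\frd$ is abelian. Let $\frh$ be a Cartan subalgebra. Then $\frg=\frh\ltimes\bigoplus_{\lambda\neq0}V_\lambda$, where the generalized weight spaces $V_\lambda$ lie in $\frd$ and have dimension at most $b-1$.

As $\frh$ is nilpotent and $\frh/[\frh,\frh]\cong\frg/\frd$, it has generators $a_1,\dots,a_b$. We can choose $a_1$ so that the numbers $\lambda(a_1)$ are distinct and nonzero. Let $v_{\lambda,2},\dots,v_{\lambda,b}$ span $V_\lambda$. The subalgebra generated by $a_1$ and the elements $a_j+\sum_\lambda v_{\lambda,j}$, $2\leq j\leq b$, is invariant under $\ad(a_1)$. It is thus the sum of its intersections with the generalized eigenspaces of $\ad(a_1)$, so it contains every $a_j$ and every $v_{\lambda,j}$.
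\end{proof}

\begin{thm}\label{solv}
Let $\frg$ be solvable, unimodular and non-abelian. Condition (E) is necessary for the existence of a solution. It is sufficient if $m(\frg)<b(\frg)$ or if $\frd$ is abelian.

If $\frd$ is abelian and (E) holds, then $\frg$ acts diagonalizably on $\frd$. The solutions are then exactly the metrics in which all weights have length $1$ and distinct weight spaces are orthogonal.
\end{thm}
\begin{proof}
We have $\frd\subset\frn$, so $\dim\frg/\frn\leq b(\frg)$. The Lie algebra $\ad(\frg)|_\frd$ is generated by $b(\frg)$ elements in both cases. In the first case this is Lemma \ref{gen}, and in the second it holds because $\frd$ acts trivially on itself. So $\nu(\frg)\leq b(\frg)$ and Theorem \ref{main} applies.

If $\frd$ is abelian, then $\frg$ acts on it by commuting operators, and every weight has an eigenvector. Hence (E) forces $S=\frd$. For eigenvectors $v,w$ of weights $\lambda,\mu$, Equation (\ref{eq}) reads $h(v,w)=\langle\lambda,\mu\rangle h(v,w)$. The last claim follows, since two unit vectors have inner product $1$ only if they are equal.
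\end{proof}

Together with Theorem \ref{perfect}, this extends the three-dimensional classification of \cite{FY15}.

\begin{cor}
A non-abelian unimodular complex Lie algebra of dimension at most $5$ has a solution if and only if it is the direct sum of an abelian Lie algebra, possibly zero, and one of the following:
\begin{enumerate}
\item $\spl_2\ccc$;
\item $\ccc\ltimes\ccc^p$, where the generator acts by $\diag(1,-1)$, by $\diag(1,\zeta,\zeta^2)$ with $\zeta=e^{2\pi\sqrt{-1}/3}$, or by $\diag(1,-1,u,-u)$ with $|u|=1$;
\item $\ccc^2\ltimes\ccc^3$, where $\ccc^2$ acts as the traceless diagonal matrices.
\end{enumerate}
\end{cor}
\begin{proof}
Orthogonal sums of solutions are solutions, and the algebras in (2) and (3) satisfy (E). So everything on the list has a solution.

Conversely, suppose that $\frg$ has a solution. If $\frg$ is not solvable, it is $\spl_2\ccc\oplus\ccc^k$ or $\spl_2\ccc\ltimes\ccc^2$, and Theorem \ref{perfect} excludes the latter. Let $\frg$ be solvable. The weights of $\frd$ have length at most $1$, and their sum is $0$ by unimodularity.

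Assume that $\frd$ is not abelian. Being nilpotent of dimension at most $4$, it is the Heisenberg algebra, the sum of that algebra and $\ccc$, or the four-dimensional filiform algebra. The last nonzero term of its lower central series is a line in $S$, whose weight $\chi$ has length $1$. The weights of $\frd$ in the three cases are
\[\lambda,\ \mu,\ \chi=\lambda+\mu;\qquad\lambda,\ \mu,\ \chi=\lambda+\mu,\ \psi;\qquad\lambda,\ \mu,\ \lambda+\mu,\ \chi=2\lambda+\mu.\]
Their sums vanish, so $\chi=0$, $\psi=-2\chi$ or $\mu=-2\chi$ respectively. Each of these is impossible.

So $\frd$ is abelian, and $\frg$ acts on it diagonally with nonzero weights. A Cartan subalgebra $\fra$ is then an abelian complement to $\frd$, and we split off the subspace of $\fra$ that acts trivially. If the weights span a line, they give two, three or four complex numbers of equal modulus with sum $0$, which is case (2). Otherwise $\dim\fra=2$ and $\dim\frd=3$, which is case (3).
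\end{proof}

To obtain compact examples we use a standard arithmetic construction. Let $\frp$ be a nilpotent Lie algebra and $\frt$ a commuting space of derivations of $\frp$. We call $\frt\ltimes(\frp\oplus\frp)$ the \emph{double}, where $D\in\frt$ acts by $(D,-D)$. It is unimodular.

Suppose that $\frp$ is the Lie algebra of the group $P$ of unipotent upper triangular matrices of some size, or of its Heisenberg subgroup. Suppose also that $\frt$ is the complexification of a lattice $\frt_\zz$ of integral diagonal matrices. The two embeddings $\sqrt2\mapsto\pm\sqrt2$ make $\cO=\zz[\sqrt2,\sqrt{-1}]$ a lattice in $\ccc^2$, and hence $P(\cO)$ a cocompact lattice in $P\times P$. The unit $\varepsilon=3+2\sqrt2$ has conjugate $\varepsilon^{-1}$, so the lattice
\[\Lambda=(\log\varepsilon)\,\frt_\zz+2\pi\sqrt{-1}\,\frt_\zz\subset\frt\]
preserves $P(\cO)$. Thus $\Lambda\ltimes P(\cO)$ is a cocompact lattice in the simply connected group of the double.

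\begin{cor}
Let $p\geq2$, let $\frp$ be the strictly upper triangular $p\times p$ matrices, and let $\frt$ be the traceless diagonal ones. Then the double has a solution. It descends to a compact complex parallelizable solvmanifold of dimension $p^2-1$.
\end{cor}
\begin{proof}
The weights of $\frd=\frp\oplus\frp$ are the roots of $\spl_p\ccc$, each with multiplicity one. The weights of $S$ are the highest root and its negative. All roots have the same length in the standard metric $|\cdot|_0$ on $\frt^*$. So (E) holds for a multiple of $|\lambda|_0^2+|\mathrm{ht}(\lambda)|^2$, where $\mathrm{ht}$ is the linear extension of the height. For $p\geq3$ we have $m=1<p-1=b$, and for $p=2$ the ideal $\frd$ is abelian. Now apply Theorem \ref{solv}.
\end{proof}

The case $p=2$ is the solvable example of \cite{FY15}. The derived length of these groups is unbounded as $p$ grows.

We now show that the numerical hypotheses cannot be relaxed. Let $\frp=\frv\oplus\frz$ be two-step nilpotent with $\frz=[\frp,\frp]$. Let $D$ be a diagonalizable derivation which is the identity on $\frz$ and preserves $\frv$, with eigenvalues in the interval $(0,1)$ there. Denote by $\frg(\frp,D)$ the double for $\frt=\ccc D$.

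\begin{lem}\label{double}
Suppose that $\frg(\frp,D)\oplus\ccc^k$ has a solution. Then there are metrics on $\frv$ and $\frz$, and vectors $u_1,\dots,u_k\in\frv$, such that
\begin{equation}\label{two}
(1-\lambda\mu)\langle v,w\rangle=\sum_{j=1}^k\langle[u_j,v],[u_j,w]\rangle+\sum_i\langle[f_i,v],[f_i,w]\rangle
\end{equation}
for all eigenvectors $v,w\in\frv$ of $D$, with eigenvalues $\lambda,\mu$. Here $\{f_i\}$ is an orthonormal basis of $\frv$.
\end{lem}
\begin{proof}
Let $h$ be a solution. Choose an orthonormal basis $x_0,\dots,x_k$ of $\frd^\perp$ with $x_1,\dots,x_k\in\frd\oplus\ccc^k$. Modulo $\ccc^k$ we have $x_0=cD+y$ with $y\in\frd$. Equation (\ref{eq}) on $\frz$ gives $|c|=1$, and we may take $c=1$. Since $D$ is invertible on the nilpotent algebra $\frd$, the element $D+y$ is conjugate to $D$ under $\exp\ad(\frd)$. After moving $h$ by this automorphism, we may assume that $y=0$.

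For eigenvectors $v,w\in\frd$ of $\ad(D)$, Equation (\ref{eq}) now becomes
\[(1-\lambda\mu)\,h(v,w)=\sum_xh([x,v],[x,w]),\]
where $x$ runs over $x_1,\dots,x_k$ and an orthonormal basis of $\frd$. The right side vanishes if $w$ lies in a copy of $\frz$. So $\frv\perp\frz$, and the two copies of $\frz$ are orthogonal. The right side then also vanishes when $v$ and $w$ lie in different copies of $\frp$, so these copies are orthogonal too. Restricting to the first copy gives (\ref{two}), with $u_j$ the $\frv$-component of $x_j$.
\end{proof}

\begin{thm}\label{sharp}
For every $N\geq1$ there is a unimodular solvable complex Lie group $X_N$ with a cocompact lattice, such that its Lie algebra satisfies (E), $b=1$ and $m=N$, and
\[X_N\times T^k\textrm{ has a flat invariant solution}\iff k\geq N.\]
In particular the hypothesis $m<b$ of Theorem \ref{solv} cannot be weakened to $m\leq b$ for any value of $b$, and the hypothesis $b\geq\nu$ of Theorem \ref{main} cannot be weakened to $b\geq\nu-1$.
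\end{thm}
\begin{proof}
Let $\frp$ be the Heisenberg algebra of dimension $2N+1$, with $[v,w]=\beta(v,w)z$ for a symplectic form $\beta$ on $\frv$. Split $\frv=V_1\oplus V_2$ into Lagrangian subspaces, and let $D$ be $4/5$ on $V_1$, $1/5$ on $V_2$ and $1$ on $z$. Let $X_N$ be the simply connected group of $\frg(\frp,D)$. In the usual matrix model $5D=\ad\,\diag(5,1,\dots,1,0)$, so $X_N$ has a cocompact lattice. The socle is the center of $\frd$, with weights $\pm1$. Thus (E) holds, $b=1$ and $m=N$. For $k\geq N$, Theorem \ref{solv} gives a solution.

Assume that a solution exists for some $k<N$. Apply Lemma \ref{double}, and rescale $z$ and $\beta$ so that $|z|=1$. The right side of (\ref{two}) is a positive semidefinite form $Q$ on $\frv$. For $a\in V_1$ and $y\in V_2$,
\[Q(a,a)=\tfrac{9}{25}|a|^2,\qquad Q(y,y)=\tfrac{24}{25}|y|^2,\qquad Q(a,y)=\tfrac{21}{25}\langle a,y\rangle.\]
The Cauchy-Schwarz inequality for $Q$ gives $|\langle a,y\rangle|^2\leq\frac{216}{441}|a|^2|y|^2$. Hence
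\begin{equation}\label{dist}
\mathrm{dist}(a,V_2)\geq\tfrac57|a|\quad\textrm{for all }a\in V_1.
\end{equation}

Since $k<N$, there is a unit vector $y\in V_2$ with $\beta(u_j,y)=0$ for all $j$. Define $w\in\frv$ by $\beta(\cdot,y)=\langle\cdot,w\rangle$. Then $w\perp V_2$ and
\[|w|^2=\sum_i|\beta(f_i,y)|^2=Q(y,y)=\tfrac{24}{25}.\]
Let $a$ be the $V_1$-component of $w$. Then $|w|=\mathrm{dist}(a,V_2)$, so $|a|\leq\frac75|w|$ by (\ref{dist}). As $y$ is a unit vector,
\[|w|^2=\beta(w,y)=\beta(a,y)\leq\Big(\sum_i|\beta(f_i,a)|^2\Big)^{1/2}\leq Q(a,a)^{1/2}=\tfrac35|a|\leq\tfrac{21}{25}|w|.\]
So $|w|^2\leq\frac{441}{625}<\frac{24}{25}$, a contradiction.

For the last sentence of the theorem take $k=N-1$. Then $b=m=N$, and $\nu\leq N+1$ by Lemma \ref{gen} applied to $\frg(\frp,D)\oplus\ccc^N$.
\end{proof}

Outside the range of Theorem \ref{solv}, existence depends on the bracket of $\frd$ and not only on the weights.

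\begin{prop}\label{git}
Let $D=1/2$ on $\frv$. Then $\frg(\frp,D)$ has a solution if and only if the $SL(\frv)$-orbit of the bracket of $\frp$ in $\Lambda^2\frv^*\otimes\frz$ is closed. There are two such Lie algebras with the same weights on $S$ and on $\frd/S$, counted with multiplicity, of which exactly one has a solution.
\end{prop}
\begin{proof}
By Lemma \ref{double}, a solution gives metrics on $\frv$ and $\frz$ with $\sum_i|[f_i,v]|^2=\frac34|v|^2$ for all $v\in\frv$. Conversely, such metrics give a solution if we make $D$ a unit vector and all summands orthogonal. The constant $\frac34$ can be adjusted by scaling. Proportionality of the two sides means that the norm has a critical point on the $SL(\frv)$-orbit of the bracket. By the theorem of Kempf and Ness \cite{KN79}, such a point exists if and only if the orbit is closed.

Now take $\dim\frv=6$ and $\dim\frz=2$. For the bracket $[f_1,f_2]=z_1$, $[f_3,f_4]=[f_5,f_6]=z_2$, proportionality holds when the given bases are orthonormal. For the second example let $\frv=A\oplus\mathrm{Hom}(A,\frz)$ with $\dim A=2$, the only nonzero brackets being $[\phi,a]=\phi(a)$. Scaling $A$ by $\xi^2$ and $\mathrm{Hom}(A,\frz)$ by $\xi^{-1}$ shows that $0$ lies in the closure of the orbit, so the orbit is not closed. In both examples $S=\frz\oplus\frz$, and the weights agree.
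\end{proof}

\section{Non-flat Invariant Solutions}

In \cite[Section 4]{FY15}, Fei and Yau also attach a Hermitian bundle on $X$ to a holomorphic representation $\rho$ on a Hermitian vector space. Up to conjugation and a constant factor, its curvature is
\[\sum_{i,j}\theta^i\wedge\bar\theta^j\otimes[\rho(e_i),\rho(e_j)^*],\]
and Equation (\ref{hym}) becomes $\sum_i[\rho(e_i),\rho(e_i)^*]=0$. This is the moment map equation for tuples of matrices, and the argument below is the easy half of the usual stability criterion for it \cite{Kin94}.

\begin{prop}
If $\frg$ is solvable and this bundle satisfies Equation (\ref{hym}), then $F=0$.
\end{prop}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto a submodule. Then
\[0=\sum_i\tr\big(\Pi\,[\rho(e_i),\rho(e_i)^*]\big)=\sum_i\|\Pi\rho(e_i)(1-\Pi)\|^2,\]
so the orthogonal complement is also a submodule. By Lie's theorem, $\rho$ is an orthogonal sum of one-dimensional representations. Hence all the commutators $[\rho(e_i),\rho(e_j)^*]$ vanish.
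\end{proof}

The results of Section 5 therefore remain true as stated when these bundles are allowed on solvable groups. In particular, Equation (\ref{hym}) cannot be solved for any faithful representation of the Heisenberg group, which answers a question raised in \cite[Section 4]{FY15}.

\end{document}
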